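# Diffeomorphism groups of solid tori: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the rational homotopy groups of $B\mathrm{Diff}_\partial(S^1\times D^{d-1})$ for $d\ge 6$ in degrees up to $d-4$, by showing that in this range they depend only on $d$ modulo $4$. Together with a theorem of Budney and Gabai, this gives a short proof of the main theorem of Lobo Fernandes and Muñoz-Echániz, apart from one clause. That clause asserts infinite generation in degree $d-4$ for odd $d$, and we prove that it is false.

## 1. Introduction

Surgery and pseudoisotopy theory describe the classifying space $B\mathrm{Diff}_\partial(M)$ of a compact $d$-manifold in degrees up to about $d/3$. A method of Weiss [We] reaches further. One adds many handles to $M$ and compares the diffeomorphisms of the new manifold with its self-embeddings.

Bustamante and Randal-Williams [BRW] applied this method to the solid torus $T_d=S^1\times D^{d-1}$. For even $d$, they showed that $B\mathrm{Diff}_\partial(T_d)$ has no rational homotopy in degrees below $d/2-2$. In degree $d-3$ its rational homotopy is infinite-dimensional, by work of Budney–Gabai [BG] and Watanabe [Wat]. Lobo Fernandes and Muñoz-Echániz [LM] treated the degrees in between. We give a shorter treatment and correct their answer in one degree.

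### 1.1. Diffeomorphisms and concordances of solid tori

Write $R=\mathbb Z[\mathbb Z]$, and let a superscript $\mathbb Q$ denote rationalisation.

**Theorem A.** *Let $d\ge6$.*

1. *For $1\le k\le d-4$,*
$$\pi_k^{\mathbb Q}\,B\mathrm{Diff}_\partial(T_d)\cong\begin{cases}0& d\text{ even},\\ K^{\mathbb Q}_{k+1}(R)& d\text{ odd}.\end{cases}$$
2. *In degree $k=d-3$, this vector space has countably infinite dimension.*

Part (1) is what we prove. Part (2) is the earlier theorem of Budney and Gabai, which we quote and do not reprove.

**Remark 1.1** (Relation to previous work). Let $n\ge3$ and $d\in\{2n,2n+1\}$. The main theorem of [LM] asserts that for $1\le k\le 2n-3$ there is a surjection from the left-hand side above onto the right-hand side. It also asserts that this is an isomorphism for $k\le 2n-4$ and has infinite-dimensional kernel for $k=2n-3$.

For $d=2n$, this is exactly Theorem A. For $d=2n+1$, Theorem A gives all the asserted surjections and isomorphisms. In degree $2n-3=d-4$, however, the two sides have the same dimension, and this is at most one by the theorems of Borel and Bass–Heller–Swan. **So the assertion about the kernel is false for every odd $d\ge7$, and the theorem cannot be proved as stated in [LM].**

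**Remark 1.2** (The discrepancy). The extra classes are constructed in [LM, §5.5] from an intersection pairing on $H\otimes V$. Here $V$ is the middle homology of a handlebody and $H$ is that of its boundary. The first lemma of that subsection uses that the mapping class group of the handlebody acts on $H$ through $\mathrm{GL}_g(\mathbb Z)$. It does not: the elements $\tau_{b_i,b_j}(1)$ of §2.2 act trivially on $V$ but not on $H$. In fact the coinvariants of $H\otimes V$ vanish, by Lemma 3.3(c).

The proof also applies to the concordance group $C(T_d)$.

**Corollary B.** *For $d\ge6$ and $2\le k\le d-4$, we have $\pi_k^{\mathbb Q}BC(T_d)\cong K_{k+1}^{\mathbb Q}(R)$.*

In particular, $\pi^{\mathbb Q}_{d-4}(C(T_d\times I),C(T_d))$ is finite-dimensional, contrary to [LM, Thm. C].

### 1.2. Strategy of the proof of Theorem A

We use the framework of stably framed self-embeddings from [We, Ku, BRW, Kr, KRW]. Three ideas are taken from [LM]:

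- the handlebodies $Y_g$ below, together with the theorem of [LF] on their moduli spaces;
- the use of [GKK] and algebraic $K$-theory to control concordance embeddings;
- the use of the central element $-1$ to kill twisted homology, which also appears in [Kr].

No result of [LM] is used. The argument differs from theirs in three ways.

First, we never compute the homotopy groups of the self-embedding spaces. We only record which tensor powers of $H$ or $V$ can occur in them. This makes the Weiss–Williams map, its involutions, cyclic homology and the Frobenius operators unnecessary.

Second, we treat odd dimensions by a relative argument. Its key step is an elementary lemma comparing a unitary group with the stabiliser of a Lagrangian. (See [Dj] for a general theory of such coefficient systems.)

Third, we compute no stable group homology. We express the answer through groups that depend only on the parity of $n$, and then read it off in high dimensions, where it is known. Playing the two approaches against each other goes back to Randal-Williams [RW].

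**Structure of the paper.** Section 2 introduces the spaces and groups. Section 3 contains the group theory. Section 4 studies the self-embedding spaces, and Section 5 proves the main results.

## 2. Preliminaries

Homology has rational coefficients unless a module is specified. Locally finite groups are closed under subgroups, quotients and extensions. Their homology with coefficients in any rational representation vanishes in positive degrees.

**Notation 2.1.** Fix $n\ge3$. Put $X_0=S^1\times D^{2n-2}\times[0,1]\cong T_{2n}$ and $Y_0=X_0\times[0,1]\cong T_{2n+1}$.

- Let $Y_g$ be the boundary connected sum of $Y_0$ with $g$ copies of $S^n\times D^{n+1}$, formed in the interior of the face $X_0\times\{1\}$. This face becomes $X_g=X_0\,\#\,(S^n\times S^n)^{\#g}$. The rest of the boundary is denoted $\partial^vY_g$.
- Embed $Y_g$ in $X_0\times[0,2]$ in the standard way. The closure of its complement is a second copy of $Y_g$, with the two factors of each $S^n\times S^n$ interchanged. The product framing induces a stable framing $\ell$ on all these manifolds.
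- The letter $N$ stands for $X_g$ or $Y_g$, and $N_0$ for $X_0$ or $Y_0$ accordingly. Thus $N$ arises from $N_0$ by attaching $n$-handles, and $N\simeq S^1\vee\bigvee S^n$.

### 2.1. Moduli spaces and self-embeddings

Let $\mathcal M(N)$ be the moduli space of stably framed manifolds that agree with $(N,\ell)$ near the boundary and are homotopy equivalent to $N$ relative to it. Forgetting the framing maps the components with underlying manifold $N$ to $B\mathrm{Diff}_\partial(N)$, with fibre $\mathrm{Map}_\partial(N,O)$.

Define $\mathcal M(Y_g;X_g)$ in the same way for the pair $(Y_g,X_g)$, fixing only $\partial^vY_g$. Since $\mathrm{Wh}(\mathbb Z)=0$, we have $\mathcal M(Y_0;X_0)\simeq BC(T_{2n})$. The homotopy fibre of the restriction map $\mathcal M(Y_g;X_g)\to\mathcal M(X_g)$ contains $\mathcal M(Y_g)$ as a union of components, and equals it when $g=0$.

Stacking in the interval direction of $X_0$ makes $\coprod_g\mathcal M(X_g)$ and $\coprod_g\mathcal M(Y_g;X_g)$ into monoids, compatibly with restriction. The submonoids with $g=0$ are group-like. Indeed, $\mathcal M(X_0)$ is a $(2n-1)$-fold loop space.

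Let $\mathcal E(X_g)$ and $\mathcal E(Y_g;X_g)$ be the base components of the homotopy orbits for left multiplication by these submonoids. Let $\mathcal E(Y_g)$ be the base component of the homotopy fibre of $\mathcal E(Y_g;X_g)\to\mathcal E(X_g)$. These are our models for the classifying spaces of stably framed self-embeddings. By construction,
$$\Omega\mathcal E(N)\simeq\mathrm{hofib}\big(\mathcal M(N_0)\to\mathcal M(N)\big).\tag{2.1}$$
Right multiplication gives stabilisation maps in $g$, and a subscript $\infty$ denotes the homotopy colimit.

**Theorem 2.2** ([GRW, Thm. 1.5], [LF, Thm. B]). *The base components of $\mathcal M(X_\infty)$ and $\mathcal M(Y_\infty;X_\infty)$ admit acyclic maps to, respectively,*
$$\Omega_0^\infty\Sigma^{-2n}\Sigma^\infty_+\big(S^1\times O/O(2n)\big)\qquad\text{and}\qquad\Omega_0^\infty\Sigma^\infty_+\big(S^1\times O/O(2n+1)\big).$$

These are the cited theorems for the tangential structure consisting of a stable framing and a map to $S^1$. The space $O/O(2n)$ has reduced rational homology only in degree $2n$ and in degrees at least $4n+3$. The space $O/O(2n+1)$ has none below degree $4n+3$. Hence both targets have $\pi_k^{\mathbb Q}=0$ for $2\le k\le2n+2$.

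### 2.2. Quadratic modules

Put $\epsilon=(-1)^n$. The $R$-module $\pi_nX_g$ has a standard basis $a_1,b_1,\dots,a_g,b_g$, in which the $b_i$ span $L=\ker(\pi_nX_g\to\pi_nY_g)$. It carries the $\epsilon$-hermitian intersection form $\lambda$, with $\lambda(a_i,b_j)=\delta_{ij}$.

The stable framing selects a regular homotopy class of framed immersed spheres in each homotopy class. Counting self-intersections then gives a quadratic refinement $q$ with values in $R/\{r-\epsilon\bar r\}$; see [BRW, §§2.2, 6.2]. This quadratic module is hyperbolic on the standard basis. Let $U_g$ be its automorphism group, and let $\bar P_g\subset U_g$ be the stabiliser of $L$. We have homomorphisms
$$\pi_1\mathcal M(X_g)\to U_g,\qquad \pi_1\mathcal M(Y_g;X_g)\to\bar P_g.$$

For basis vectors $x,y$ with different indices and $r\in R$, define $\tau_{x,y}(r)\in U_g$ by
$$z\longmapsto z+\lambda(z,y)\,r\,x-\epsilon\,\lambda(z,x)\,\bar r\,y.$$
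Let $G_g$ be the subgroup generated by all these elements. Let $P_g\subset\bar P_g$ be generated by those for which $y$ is one of the $b_j$. Both groups are perfect for $g\ge3$, and we have
$$[U_\infty,U_\infty]=G_\infty,\qquad[\bar P_\infty,\bar P_\infty]=P_\infty.\tag{2.2}$$
The first equality is the unitary Whitehead lemma [HO, §5.4]. The second follows from the ordinary Whitehead lemma, because $\bar P_g$ is the semidirect product of $\mathrm{GL}_g(R)$ with an abelian group contained in $P_g$. All these groups depend on $n$ only through $\epsilon$.

Allowing only $r\in\mathbb Z$ defines subgroups $G_g(\mathbb Z)$ and $P_g(\mathbb Z)$. They act on $H=\mathrm H_n(X_g)$, and $P_g(\mathbb Z)$ also acts on the quotient $V=\mathrm H_n(Y_g)$. As modules over these subgroups, $\pi_n^{\mathbb Q}X_g$ and $\pi_n^{\mathbb Q}Y_g$ are direct sums of copies of $H$ and $V$.

### 2.3. Homotopy automorphisms

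In degrees at least two, $\pi^{\mathbb Q}_*N$ is the free graded Lie algebra on $\pi_n^{\mathbb Q}N$. The words of length $r$ lie in degree $r(n-1)+1$.

**Lemma 2.3.** *For $k\ge1$ there are injections*
$$\pi_k^{\mathbb Q}\mathrm{Aut}_\partial(X_g)\hookrightarrow\mathrm{Hom}_R(\pi_nX_g,\pi^{\mathbb Q}_{n+k}X_g),\qquad\pi_k^{\mathbb Q}\mathrm{Aut}_\partial(Y_g)\hookrightarrow\mathrm{Hom}_R(L,\pi^{\mathbb Q}_{n+k+1}Y_g),$$
*equivariant for conjugation by diffeomorphisms of $X_g$ and of $(Y_g,X_g)$ respectively. The group $\pi_0\mathrm{Aut}_\partial(Y_g)$ and the kernel of $\pi_0\mathrm{Aut}_\partial(X_g)\to\mathrm{Aut}(\pi_nX_g)$ are locally finite.*

*Proof.* Consider the fibre sequence
$$\mathrm{Map}_{\partial}(X_g,N)\to\mathrm{Map}_{S^1}(X_g,N)\xrightarrow{\rho}\mathrm{Map}_{S^1}(\partial X_g,N),$$
based at the inclusion. For $N=X_g$, Theorem 3.1 of [BRW] identifies the $k$-th homotopy groups of the last two spaces with
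$$\mathrm{Hom}_R(\pi_nX_g,\pi_{n+k}N)\qquad\text{and}\qquad(\pi_{2n-1+k}N)_{\pi_1N}.$$
For $k\ge1$, it identifies $\rho_*$ with the Whitehead product, after using $\lambda$ to rewrite the first group as a tensor product. So $\rho_*$ is rationally surjective for $k\ge1$.

The computation of these two groups uses only that $N$ is a wedge of a circle and $n$-spheres, and it is natural in $N$. Since $\pi_*X_g\to\pi_*Y_g$ is onto, $\rho_*$ is also rationally surjective for $N=Y_g$.

Thus, for $k\ge1$, the map $\pi_k\mathrm{Map}_\partial(X_g,N)\to\mathrm{Hom}_R(\pi_nX_g,\pi_{n+k}N)$ has abelian torsion kernel, and the same holds for the kernel on components. This proves the claims about $X_g$.

For $Y_g$, use the fibre sequence
$$\mathrm{Map}_\partial(Y_g,Y_g)\to\mathrm{Map}_{\partial^v}(Y_g,Y_g)\to\mathrm{Map}_\partial(X_g,Y_g).$$
The middle space has homotopy groups $\mathrm{Hom}_R(\pi_nY_g,\pi_{n+k}Y_g)$, which inject into $\mathrm{Hom}_R(\pi_nX_g,\pi_{n+k}Y_g)$. Hence $\pi_k\mathrm{Aut}_\partial(Y_g)$ is the cokernel of the second map on $\pi_{k+1}$. This gives the second injection. For $k=0$ the cokernel is locally finite, because $\pi_{n+1}Y_g$ is torsion. ∎

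## 3. Mapping class groups and their homology

### 3.1. Realising automorphisms

**Lemma 3.1.** *The map $\pi_1\mathcal M(Y_g;X_g)\to\bar P_g$ is onto, and the image of $\pi_1\mathcal M(X_g)\to U_g$ contains $G_g$.*

*Proof.* Let $\phi\in\bar P_g$. The forms $\lambda$ and $q$ vanish on the classes $\phi(a_i)$. By [Wall, Thm. 5.2], these classes are represented by disjoint embeddings $\alpha_i\colon S^n\times D^n\to X_g$ compatible with $\ell$.

The manifold $Y_g$ consists of a collar of $\partial^vY_g$ and $g$ copies of $S^n\times D^n\times[0,1]$, joined by $1$-handles. Send the $i$-th copy to the product of $\alpha_i$ with an interval, pushed into the interior of $Y_g$. Send the $1$-handles along the base paths. This defines an embedding $e\colon Y_g\to Y_g$ fixing $\partial^vY_g$. It preserves $\ell$ up to homotopy, as this can be checked on the core spheres.

The $\phi(a_i)$ project to a basis of $\pi_nY_g$, so $e$ is a homotopy equivalence. By general position, excision and duality, the complement of its image is an $h$-cobordism from $e(X_g)$ to $X_g$. Since $\mathrm{Wh}(\mathbb Z)=0$, it follows that $e$ is isotopic to a diffeomorphism $f$.

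The outer face of the $i$-th thickened sphere is homotopic to $\alpha_i$ within this $h$-cobordism, so $f_*a_i=\phi(a_i)$. Then $\phi^{-1}f_*$ fixes every $a_i$ and preserves $L$. It therefore also fixes the dual basis $b_i$, and $f_*=\phi$.

The same argument applies to the complementary handlebody of Notation 2.1. The stabilisers of the two Lagrangians together contain all generators of $G_g$. ∎

### 3.2. Weights and vanishing results

**Definition 3.2.** Let $S$ be a finite set of positive integers, and let $\Gamma\to G_g(\mathbb Z)$ be a surjection. A $\mathbb Q[\Gamma]$-module has *$H$-weights in $S$* if it has a finite filtration in which each successive quotient is a quotient of a direct sum of modules $H^{\otimes r}$ with $r\in S$. Define *$V$-weights* in the same way, using $P_g(\mathbb Z)$ and $V$. For a group surjecting onto $G_g$ or $P_g$, these terms refer to the restriction to the preimage of the integral subgroup.

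The images of $G_g(\mathbb Z)$ in $\mathrm{GL}(H)$ and of $P_g(\mathbb Z)$ in $\mathrm{GL}(V)$ are closed under transposition. So $H^{\otimes r}$ and $V^{\otimes r}$ are semisimple over the respective groups. Having weights in $S$ is therefore preserved by submodules, as well as by quotients and extensions. Weights add under tensor products.

Suppose that $\Gamma\to G_g$ is onto with locally finite kernel and that $W$ has $H$-weights. The kernel acts unipotently on $W$ and is torsion, so it acts trivially. Thus $W$ is a $G_g$-module and $\mathrm H_*(\Gamma;W)=\mathrm H_*(G_g;W)$. The same applies to $P_g$.

**Lemma 3.3.** *Let $g\ge16$ be even. Let $W$ be a $G_g$-module with $H$-weights at most $6$, and let $W'$ be a $P_g$-module with $V$-weights at most $6$.*

- **(a)** *If the weights of $W$ are odd, then $\mathrm H_*(G_g;W)=\mathrm H_*(P_g;W)=0$. If the weights of $W'$ are odd, then $\mathrm H_*(P_g;W')=0$.*
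- **(b)** $\mathrm H_1(G_g,P_g;W)=0$.
- **(c)** $\mathrm H_0(P_g;W')=\mathrm H_0(P_g;W\otimes W')=0$.

*Proof.* (a) Since $g$ is even, $-1$ lies in $\mathrm{SL}_g(\mathbb Z)\subset P_g$. It is central, so it induces the identity on homology. It also acts as $-1$ on the coefficients.

For (b) and (c), consider the element
$$w=\tau_{b_1,b_2}(1)\,\tau_{a_1,a_2}(1)\,\tau_{b_1,b_2}(1).$$
It acts by
$$a_1\mapsto-\epsilon b_2,\qquad b_2\mapsto\epsilon a_1,\qquad a_2\mapsto b_1,\qquad b_1\mapsto-a_2,$$
and fixes the other basis vectors. So $w^4=1$. It conjugates $\tau_{b_1,b_2}(r)$ to $\tau_{a_2,a_1}(-\epsilon r)$. Using signed permutations in $P_g(\mathbb Z)$ to change the indices, we obtain
$$G_g=\langle P_g,w\rangle,\qquad G_g(\mathbb Z)=\langle P_g(\mathbb Z),w\rangle.$$

Call the vectors $a_1,a_2,b_1,b_2$ *low*. Let $Q\subset P_g(\mathbb Z)$ be generated by the $\tau_{x,b_m}(1)$ with $x$ low and $m\ge3$. This subgroup is normalised by $w$.

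**Claim.** *For $r\le12$, the element $w$ acts trivially on the coinvariants $(H^{\otimes r})_Q$.*

Let $\xi$ be a tensor of basis vectors with a low vector $x$ in some slot. Choose an index $m\ge3$ that does not occur in $\xi$, and let $\eta$ be the result of replacing that one occurrence of $x$ by $a_m$. The element $\tau=\tau_{x,b_m}(1)$ adds $x$ to $a_m$, adds $\pm b_m$ to the basis vector dual to $x$, and fixes all others. Hence
$$\tau\eta-\eta=\xi+(\text{tensors with fewer low entries than }\xi).$$
By induction, the coinvariants are spanned by tensors without low entries. These are fixed by $w$, which proves the claim.

Coinvariants are right exact and $w$ has finite order. So the claim implies that $w$ acts trivially on $W_Q$.

(b) The dual of $\mathrm H_1(G_g,P_g;W)$ is the space of crossed homomorphisms $c\colon G_g\to W^*$ that vanish on $P_g$. For $\tau\in Q$, write $\tau w=w\tau'$ with $\tau'\in Q$. Then
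$$\tau c(w)=c(\tau w)=c(w\tau')=c(w).$$
So $c(w)$ lies in $(W_Q)^*$ and is fixed by $w$. This gives $0=c(w^4)=4c(w)$. Thus $c$ vanishes on a generating set of $G_g$, and $c=0$.

(c) Over $P_g(\mathbb Z)$, both modules are filtered by quotients of sums of modules $V\otimes H^{\otimes r}$ with $0\le r\le11$. An invariant functional on $V\otimes H^{\otimes r}$ pulls back to a $P_g(\mathbb Z)$-invariant functional $f$ on $H^{\otimes(r+1)}$, which vanishes whenever the first entry is some $b_i$. By the claim, $f$ is $w$-invariant, hence $G_g(\mathbb Z)$-invariant. The translates of the $b_i$ under this group span $H$, so $f=0$. ∎

## 4. Self-embedding spaces

From now on, $g\ge16$ is even. "Weights" means $H$-weights when $N=X_g$ and $V$-weights when $N=Y_g$.

Take the preimage of $G_g$ in $\pi_1\mathcal M(X_g)$, and let $\Gamma^X_g\subset\pi_1\mathcal E(X_g)$ be the image of its commutator subgroup. Define $\Gamma^Y_g\subset\pi_1\mathcal E(Y_g;X_g)$ in the same way, using $P_g$. By Lemma 3.1 and perfectness, these groups surject onto $G_g$ and $P_g$.

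They act on $\pi_*\mathcal E(X_g)$ and $\pi_*\mathcal E(Y_g)$ respectively. In terms of (2.1), the action is conjugation by stably framed diffeomorphisms of $N$ that are the identity on $N_0$, which we place in a collar of the fixed boundary.

### 4.1. Homotopy of the embedding spaces

We need one fact about Waldhausen's $A$-theory. The relevant integral group acts on $N\simeq S^1\vee\bigvee S^n$ by homotopy classes of maps that fix $S^1$ and commute with the retraction onto $S^1$.

**Lemma 4.1.** *The module $\pi_j^{\mathbb Q}(A(N),A(S^1))$ vanishes for $j<n$. It has weights in $\{1\}$ for $j\le2n-2$, and in $\{1,2\}$ for $j=2n-1$.*

*Proof.* The base component of $A(N)$ is the $H$-space $B\mathrm{GL}(\mathbb S[\Omega N])^+$, so its rational Hurewicz map is injective. The map $\mathbb S[\Omega S^1]\to R$ is a rational equivalence. Using the retraction, our module therefore embeds in the kernel of
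$$\mathrm H_j\big(B\mathrm{GL}(\mathbb S[\Omega N])\big)\to\mathrm H_j\big(B\mathrm{GL}(R)\big).$$

The fibre $F$ of this map of spaces is simply connected. For $i\ge1$, the group $\pi^{\mathbb Q}_{i+1}F$ consists of the finite matrices with entries in $\mathrm H_i(\Omega N)$. This homology group is $\mathbb Q[\mathbb Z]\otimes(\pi_n^{\mathbb Q}N)^{\otimes r}$ if $i=r(n-1)$, and zero otherwise.

By the rational Hurewicz theorem, $\widetilde{\mathrm H}_t(F)$ vanishes for $t\le2n-1$ except in two degrees. It has weight $1$ for $t=n$ and weight $2$ for $t=2n-1$. Our maps induce the identity on $R$, so the bar complex shows that $\mathrm H_s(\mathrm{GL}(R);\widetilde{\mathrm H}_tF)$ has the same weights. The Serre spectral sequence completes the proof. ∎

**Proposition 4.2.**

1. *The group $\pi_1\mathcal E(Y_g)$ and the kernels of $\Gamma_g^X\to G_g$ and $\Gamma^Y_g\to P_g$ are locally finite.*
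2. *The module $\pi^{\mathbb Q}_k\mathcal E(N)$ vanishes for $2\le k\le n-2$. It has weights in $\{1,3\}$ for $2\le k\le 2n-3$, and in $\{1,2,3,4\}$ for $k=2n-2$.*

*Proof.* The constructions of §2.1 apply equally to stably framed block bundles. Since $\mathrm{Aut}_\partial(N_0)$ is contractible, they give maps
$$\mathcal E(N)\to\widetilde{\mathcal E}(N)\to B\mathrm{Aut}_\partial(N),$$
compatible with conjugation. We examine the two homotopy fibres.

*Step 1: surgery.* We follow [BRW, §6] and [Kr, §2]. The fibre of the stably framed block moduli space over $B\mathrm{Aut}_\partial(N)$ is the homotopy fibre of the composite
$$\widetilde{\mathcal S}_\partial(N)\to\mathrm{Map}_\partial(N,\mathbf G/O)\to\mathrm{Map}_\partial(N,BO).$$
Here $\widetilde{\mathcal S}_\partial$ is the block structure space, the first map is the normal invariant, and $\mathbf G=\mathrm{GL}_1(\mathbb S)$.

The inclusion $N_0\subset N$ is an isomorphism on fundamental groups, so it induces an equivalence on the $L$-theory spaces in the surgery fibre sequences. By (2.1), the looped fibre of $\widetilde{\mathcal E}(N)\to B\mathrm{Aut}_\partial(N)$ is therefore the fibre of
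$$\mathrm{Map}_\partial(N_0,\mathbf G)\to\mathrm{Map}_\partial(N,\mathbf G).$$
It has finitely many components and finite homotopy groups, because $\mathbf G$ does.

*Step 2: pseudoisotopy.* Put $Z(N)=\widetilde{\mathrm{Diff}}_\partial(N)/\mathrm{Diff}_\partial(N)$, a connected space. The looped fibre of $\mathcal E(N)\to\widetilde{\mathcal E}(N)$ is $z(N)=\mathrm{hofib}(Z(N_0)\to Z(N))$. Similarly put $c(N)=\mathrm{hofib}(BC(N_0)\to BC(N))$.

Compare the fibration $\mathrm{Diff}_\partial(N\times I)\to C(N)\to\mathrm{Diff}_\partial(N)$ with its block version, whose total space is contractible. This gives the fibre sequences
$$Z(N\times I)\to BC(N)\to Z(N),\qquad z(N\times I)\to c(N)\to z(N),$$
which underlie Hatcher's spectral sequence [Ha]. They exist equally for each $N\times I^p$.

By isotopy extension, $c(N\times I^p)$ is the space of concordance embeddings of the cocores of the $n$-handles. For a submanifold of handle dimension $h\le d-3$ in a $d$-manifold, this space is connected by Hudson's theorem, and its stabilisation map is $(2d-h-5)$-connected [GKK, Thm. A]. Here $h=d-n$ and $d\ge2n$, so the connectivity is at least $3n-5\ge2n-2$.

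The map $\pi_1BC(N)\to\pi_1Z(N)$ is onto and $c(N)$ is connected, so $z(N)$ is connected. The same holds for each $z(N\times I^p)$. Induction on the second fibre sequence now shows that $\pi_kz(N)$ has a finite filtration by subquotients of the groups $\pi_j\,c(N\times I^{k-j})$ with $1\le j\le k$.

For $j\le2n-3$ these groups are stable. By [WJR], the stable $h$-cobordism space of $N$ is $\Omega\mathrm{Wh}^{\mathrm{Diff}}(N)$, naturally in codimension zero embeddings. Moreover $\mathrm{Wh}^{\mathrm{Diff}}(N)$ is a natural direct factor of $A(N)$. Thus $\pi_j\,c(N\times I^p)$ is an equivariant quotient of $\pi_{j+2}(A(N),A(S^1))$.

By Lemma 4.1, $\pi^{\mathbb Q}_{k-1}z(N)$ vanishes for $k\le n-2$. It has weights in $\{1\}$ for $k\le2n-3$, and in $\{1,2\}$ for $k=2n-2$.

*Step 3: conclusion.* By Steps 1 and 2, the map $\pi_1\mathcal E(N)\to\pi_0\mathrm{Aut}_\partial(N)$ has finite kernel. Lemma 2.3 gives (1) for $\pi_1\mathcal E(Y_g)$ and $\Gamma^X_g$. The fibre sequence $\mathcal E(Y_g)\to\mathcal E(Y_g;X_g)\to\mathcal E(X_g)$ then gives it for $\Gamma^Y_g$.

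For $k\ge2$ we have an equivariant exact sequence
$$\pi^{\mathbb Q}_{k-1}z(N)\to\pi_k^{\mathbb Q}\mathcal E(N)\to\pi_{k-1}^{\mathbb Q}\mathrm{Aut}_\partial(N).$$
The form $\lambda$ identifies $H$ with its dual, and identifies the dual of the span of the $b_i$ with $V$. By Lemma 2.3, the only possible contributions from the right-hand term for $k\le2n-2$ are:

- for $N=X_g$, weight $3$ when $k=n$;
- for $N=Y_g$, weight $3$ when $k=n-1$, and weight $4$ when $k=2n-2$.

Together with Step 2, this proves (2). ∎

### 4.2. Homology of the embedding spaces

Let $\mathcal X_g\to\mathcal E(X_g)$ and $\mathcal Y_g\to\mathcal E(Y_g;X_g)$ be the covering spaces with fundamental groups $\Gamma^X_g$ and $\Gamma^Y_g$. They fit into a commutative square
$$\begin{array}{ccc}\mathcal Y_g&\longrightarrow&\mathcal X_g\\ \downarrow&&\downarrow\\ BP_g&\longrightarrow&BG_g.\end{array}\tag{4.1}$$

**Proposition 4.3.**

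1. *$\mathrm H_k(BG_g,\mathcal X_g)=0$ for $k\le2n-2$.*
2. *The map $\mathrm H_k(\mathcal X_g,\mathcal Y_g)\to\mathrm H_k(BG_g,BP_g)$ is bijective for $k\le2n-1$ and surjective for $k=2n$.*

*Proof.* We drop the subscript $g$. Let $\widetilde{\mathcal X}$ and $\widetilde{\mathcal Y}$ be the universal covers, and let $\Phi$ be the homotopy fibre of $\widetilde{\mathcal Y}\to\widetilde{\mathcal X}$. It is a connected simple space which covers $\mathcal E(Y_g)$. By Proposition 4.2, both $\widetilde{\mathcal X}$ and $\Phi$ are rationally $(n-2)$-connected.

For such a space, $\mathrm H_t$ is a quotient of $\pi_t^{\mathbb Q}$ when $0<t\le2n-3$, and there is a natural exact sequence
$$\pi^{\mathbb Q}_{2n-2}\to\mathrm H_{2n-2}\to\mathrm H_{n-1}\otimes\mathrm H_{n-1}.$$
So the reduced homology of $\widetilde{\mathcal X}$ vanishes below degree $n-1$. It has odd $H$-weights in degrees up to $2n-3$, and $H$-weights at most $6$ in degree $2n-2$. The same holds for $\Phi$ with $V$-weights. With these coefficients we may replace $\Gamma^X$ and $\Gamma^Y$ by $G$ and $P$.

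(1) In the spectral sequence $\mathrm H_s(\Gamma^X;\mathrm H_t\widetilde{\mathcal X})\Rightarrow\mathrm H_{s+t}(\mathcal X)$, the rows $0<t\le2n-3$ vanish by Lemma 3.3(a).

(2) Let $\mathcal X'$ be the pullback of $\mathcal X\to B\Gamma^X$ to $B\Gamma^Y$. We treat the two maps $\mathcal Y\to\mathcal X'\to\mathcal X$ separately.

The first has fibre $\Phi$. Apply the Serre spectral sequence to this map, and then to $\widetilde{\mathcal X}\to\mathcal X'\to B\Gamma^Y$. We find that $\mathrm H_k(\mathcal X',\mathcal Y)$ vanishes for $k\le2n-1$, provided that
$$\mathrm H_s\big(P;\mathrm H_a\widetilde{\mathcal X}\otimes\widetilde{\mathrm H}_b\Phi\big)=0\qquad\text{for }s+a+b\le2n-2.$$
If $a=0$ and $b\le2n-3$, this is Lemma 3.3(a). The only other cases with non-zero coefficients are $(s,a,b)=(0,0,2n-2)$ and $(0,n-1,n-1)$. Both are covered by Lemma 3.3(c).

For the second map, use the relative spectral sequence
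$$\mathrm H_s(B\Gamma^X,B\Gamma^Y;\mathrm H_t\widetilde{\mathcal X})\Rightarrow\mathrm H_{s+t}(\mathcal X,\mathcal X').$$
The column $s=0$ vanishes because both classifying spaces are connected. The rows $0<t\le2n-3$ vanish by Lemma 3.3(a). The entry $(s,t)=(1,2n-2)$ vanishes by Lemma 3.3(b). These include all entries with $t>0$ and $s+t\le2n-1$.

Hence $\mathrm H_k(\mathcal X,\mathcal X')\to\mathrm H_k(BG,BP)$ is bijective for $k\le2n-1$ and surjective for $k=2n$. The exact sequence of the triple $(\mathcal X,\mathcal X',\mathcal Y)$ gives (2). ∎

## 5. Proofs of the main theorems

We now pass to the colimit over even $g$, and drop the subscript $\infty$ from $\mathcal X$, $\mathcal Y$, $G$ and $P$. Proposition 4.3 continues to hold.

### 5.1. Plus constructions

Let $\mathcal M_\infty$ and $\mathcal M_0$ be the base components of $\mathcal M(X_\infty)$ and $\mathcal M(X_0)$. By Theorem 2.2, the commutator subgroup of $\pi_1\mathcal M_\infty$ is perfect. By (2.2) it maps into $G$, and so its image in $\pi_1\mathcal E(X_\infty)$ is exactly $\Gamma^X_\infty$. In particular $\Gamma_\infty^X$ is perfect.

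The fibre sequence
$$\mathcal M_\infty\to\mathcal M_\infty/\!\!/\mathcal M_0\to B\mathcal M_0$$
has simply connected base, so it remains a fibre sequence after plus construction [Be]. The universal cover of the new total space is $\mathcal X^+$. The same argument applies to $(Y_\infty;X_\infty)$. By Theorem 2.2, we obtain compatible isomorphisms
$$\pi_k^{\mathbb Q}\mathcal X^+\cong\pi_{k-1}^{\mathbb Q}\mathcal M(X_0),\qquad\pi_k^{\mathbb Q}\mathcal Y^+\cong\pi^{\mathbb Q}_{k-1}\mathcal M(Y_0;X_0)\qquad(3\le k\le2n+2).\tag{5.1}$$
The first is induced by a map to the $H$-space $B\mathcal M_0$. Consequently the rational Hurewicz map of $\mathcal X^+$ is injective in these degrees.

**Proposition 5.1.** *The maps $\mathcal X^+\to BG^+$ and $\mathcal Y^+\to BP^+$ induce isomorphisms on $\pi_k^{\mathbb Q}$ for $k\le2n-3$. The map $\pi_k^{\mathbb Q}(\mathcal X^+,\mathcal Y^+)\to\pi_k^{\mathbb Q}(BG^+,BP^+)$ is an isomorphism for $k\le2n-1$.*

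*Proof.* Put $m=2n-2$. All four spaces are simply connected. Let $F_X$ and $F_Y$ be the homotopy fibres of the first two maps.

By Proposition 4.3(2), the total cofibre of (4.1) has no reduced homology in degrees up to $m+2$. Hence
$$\mathrm H_k(BP^+,\mathcal Y^+)\to\mathrm H_k(BG^+,\mathcal X^+)\tag{5.2}$$
is bijective for $k\le m+1$ and surjective for $k=m+2$. By Proposition 4.3(1), both sides vanish for $k\le m$. So $F_X$ and $F_Y$ are rationally $(m-1)$-connected, which proves the first assertion.

The base $BG^+$ is simply connected. By the Serre spectral sequence, the relative Hurewicz map
$$h\colon\pi_k^{\mathbb Q}F_X\to\mathrm H_{k+1}(BG^+,\mathcal X^+)$$
is bijective for $k=m$ and surjective for $k=m+1$. The same holds for $F_Y$. By (5.2), we get $\pi^{\mathbb Q}_mF_Y\cong\pi_m^{\mathbb Q}F_X$.

Thus $\pi_k^{\mathbb Q}(F_X,F_Y)=0$ for $k\le m$, and every class in degree $m+1$ comes from some $x\in\pi^{\mathbb Q}_{m+1}F_X$. Using (5.2) again, we can change $x$ by a class from $F_Y$ so that $h(x)=0$. The image of $x$ in $\pi^{\mathbb Q}_{m+1}\mathcal X^+$ then has trivial Hurewicz image, so it is zero.

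Therefore $\pi_{m+1}^{\mathbb Q}(F_X,F_Y)\to\pi^{\mathbb Q}_{m+1}(\mathcal X^+,\mathcal Y^+)$ vanishes. The long exact sequence of relative homotopy groups gives the second assertion. ∎

### 5.2. Theorem A and Corollary B

*Proof of Theorem A.* **Periodicity.** Recall that $\mathcal M(Y_0)$ is the fibre of $\mathcal M(Y_0;X_0)\to\mathcal M(X_0)$. Combining (5.1) with Proposition 5.1 gives
$$\begin{aligned}\pi_k^{\mathbb Q}\mathcal M(T_{2n})&\cong\pi_{k+1}^{\mathbb Q}BG^+&&(2\le k\le2n-4),\\ \pi_k^{\mathbb Q}\mathcal M(T_{2n+1})&\cong\pi_{k+2}^{\mathbb Q}(BG^+,BP^+)&&(2\le k\le2n-3),\\ \pi_k^{\mathbb Q}BC(T_{2n})&\cong\pi_{k+1}^{\mathbb Q}BP^+&&(2\le k\le 2n-4).\end{aligned}\tag{5.3}$$
The right-hand sides depend only on the parity of $n$. Hence $\pi_k^{\mathbb Q}\mathcal M(T_d)\cong\pi_k^{\mathbb Q}\mathcal M(T_{d+4})$ for $d\ge6$ and $2\le k\le d-4$.

Next we remove the framings. The homotopy groups of $\widetilde{\mathrm{Diff}}_\partial(T_d)$ are finite, being sums of two groups of homotopy spheres [Bu, Cor. 2.3]. The action of diffeomorphisms on stable framings factors through block diffeomorphisms. So the connecting maps of the fibre sequence that forgets the framing vanish rationally, and
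$$\pi_k^{\mathbb Q}\mathcal M(T_d)\cong\pi_k^{\mathbb Q}B\mathrm{Diff}_\partial(T_d)\oplus\pi^{\mathbb Q}_{k+d}O\oplus\pi^{\mathbb Q}_{k+d-1}O.$$
The last two summands are finite-dimensional and $4$-periodic in $d$. Cancelling them, we obtain
$$\pi_k^{\mathbb Q}B\mathrm{Diff}_\partial(T_d)\cong\pi_k^{\mathbb Q}B\mathrm{Diff}_\partial(T_{d+4})\qquad(2\le k\le d-4).$$

**High dimensions.** For fixed $k\ge2$, we may therefore assume that $d$ is as large as we like. Theorem B of [BRW] states that $\pi_k^{\mathbb Q}B\mathrm{Diff}_\partial(T_{2n})=0$ for $0<k<n-2$. This settles the even case.

For the odd case, use the fibration $\mathrm{Diff}_\partial(T_{2n+1})\to C(T_{2n})\to\mathrm{Diff}_\partial(T_{2n})$. For $n\gg k$ we get
$$\pi_k^{\mathbb Q}B\mathrm{Diff}_\partial(T_{2n+1})\cong\pi_k^{\mathbb Q}BC(T_{2n})\cong\pi_{k+1}^{\mathbb Q}\mathrm{Wh}^{\mathrm{Diff}}(S^1)\cong K^{\mathbb Q}_{k+1}(R).\tag{5.4}$$
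The middle isomorphism is Igusa's stability theorem [Ig2] together with [WJR]. The last comes from the rational equivalence $A(S^1)\to K(R)$ of [Wald].

**Degree one.** For $d\ge6$, the group $\pi_0C(T_d)$ is $2$-torsion [HW, Ig1], and $\pi_0\widetilde{\mathrm{Diff}}_\partial(T_d)$ is finite. Hence $\pi_1^{\mathbb Q}B\mathrm{Diff}_\partial(T_d)=0$. Since also $K_2^{\mathbb Q}(R)=0$, this completes the proof of (1).

**Degree $d-3$.** For every $d\ge4$, Budney and Gabai [BG, §3] exhibit infinitely many elements of $\pi_{d-4}\mathrm{Diff}_\partial(T_d)$ that are linearly independent over $\mathbb Q$. The group is countable, since $\mathrm{Diff}_\partial(T_d)$ has the homotopy type of a countable CW complex. This gives (2). ∎

*Proof of Corollary B.* For even $d$, the third line of (5.3) reduces the claim to high dimensions, where it is part of (5.4). For odd $d$, Theorem A shows that the fibre $B\mathrm{Diff}_\partial(T_{d+1})$ is rationally $(d-3)$-connected. Hence $\pi_k^{\mathbb Q}BC(T_d)\cong\pi_k^{\mathbb Q}B\mathrm{Diff}_\partial(T_d)$ for $2\le k\le d-4$, and Theorem A applies again. ∎
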